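\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb C\mathrm P}
\def\HP{\mathbb H\mathrm P}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\del{\partial}
\def\delbar{\overline{\partial}}
\def\st{\mathrm{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}
\title{Poisson Structures with Five Symplectic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $2n\ge 4$ which is almost complex away from one point. It is proved that $M$ carries a smooth exact Poisson structure with precisely five symplectic leaves. Conversely, a closed Poisson manifold with finitely many leaves is even dimensional and spin$^c$. Together these results determine which closed manifolds of dimension at most eight have a Poisson structure with finitely many leaves. In particular, every closed orientable four-manifold has one. The construction starts from an indefinite variant of the toric Poisson structure on $\C^2$, which fills an overtwisted three-sphere once the Hopf link is made part of the degeneracy locus. The manifold $M$ is inserted with the $h$-principle of Eliashberg and Murphy, and the degeneracy locus is continued across it by approximately holomorphic methods.
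\end{abstract}

\maketitle

\section{Introduction}

Among the Poisson structures on a closed connected manifold, those with finitely many symplectic leaves are the nearest to being symplectic: one leaf is open and dense, and the others have codimension at least two. The familiar examples come from complex algebraic groups acting with finitely many orbits. They are the Bruhat structures on flag manifolds \cite{LuWeinstein} and the toric Poisson structures of Caine \cite{Caine} (cf. \cite{CaineGivens}, \cite{MartinezSilva}). All of these live on projective varieties, so they do not reveal how strongly finiteness of the set of leaves restricts the underlying manifold. The main result of this paper is that it restricts it very little (cf. section \ref{FiveLeaves}). Recall that a Poisson structure $\Pi$ is \emph{exact} if $\mathcal L_Z\Pi=-\Pi$ for some vector field $Z$.

\begin{theorem}\label{Main}
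Let $M$ be a closed connected manifold of dimension $2n\ge 4$ such that the complement of a point admits an almost complex structure. Then $M$ carries a smooth exact Poisson structure with precisely five symplectic leaves. Their dimensions are $2n$, $2n-2$, $2n-2$, $2n-4$, and $0$.
\end{theorem}

The hypothesis holds whenever $M$ is stably almost complex. This covers compact complex manifolds, even dimensional homotopy spheres and compact Lie groups, and all connected sums of these. Some hypothesis is needed, and in low dimensions the one above is sharp.

\begin{theorem}\label{Classification}
A closed connected manifold of dimension at most eight carries a Poisson structure with finitely many symplectic leaves if and only if it is even dimensional and spin$^c$. In particular, every closed orientable four-manifold carries one. The condition is necessary in all dimensions.
\end{theorem}

Thus neither the fundamental group, nor the real cohomology ring, nor gauge theory gives an obstruction. For instance, $K3\,\#\,K3$, the connected sums of copies of $S^1\times S^3$, and all closed orientable hyperbolic four-manifolds have Poisson structures with five leaves. On the other hand, every Poisson structure on the orientable six-manifold $S^1\times SU(3)/SO(3)$ has infinitely many.

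The closest earlier existence theorem is due to Cavalcanti and M\u{a}rcu\c{t} \cite{CavalcantiMarcut}, who showed that every even dimensional manifold has a Poisson structure which is symplectic outside a subset of codimension one. A structure which degenerates along a hypersurface has uncountably many leaves, as do the rank two structures on oriented four-manifolds found in \cite{GSV}. Degeneration in codimension two occurs for the elliptic symplectic structures of \cite{CavalcantiGualtieri}, and self-crossing versions of these were built in \cite{CKW} on certain connected sums of $S^2\times S^2$, $\pm\CP^2$, and $S^1\times S^3$. No general existence theorem with finitely many leaves appears to have been known in any dimension above two.

The prototype for this paper is the Poisson structure
\[
\textstyle{\frac12}(x^2+y^2)^2\,\del_x\wedge\del_y
\]
on the plane, which in polar coordinates is the inverse of $d(-r^{-2}d\phi)$. Mart\'inez Torres and Silva \cite{MartinezSilva} pointed out that it is exact, while its quadratic counterpart, and with it every toric Poisson structure, is not. A punctured neighborhood of the origin is a convex end of the open leaf, and the origin can be added because the symplectic form grows there. The same mechanism closes up any convex spherical end with a point. Applied in the normal directions, it also turns a symplectic submanifold of codimension two into a leaf. The latter operation will be called inflation.

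For $M$ as in Theorem \ref{Main}, Eliashberg and Murphy \cite{EM} construct an exact symplectic form on the complement of two points. One end is convex and causes no trouble. The other is a concave end over an overtwisted contact sphere, and the problem is to fill it. This is done in two steps.

The first step is toric. In a vertex chart, Caine's structure is determined by a positive definite matrix. If an indefinite matrix is used instead, and the radial coordinates are changed as in the prototype, one obtains a Poisson structure on $\C^2$ with four leaves. Outside a bidisc, it turns out to be the symplectization of an \emph{overtwisted} three-sphere, inflated along the cone on the Hopf link. If this inflation is undone, the theorem of Eliashberg and Murphy allows $M$ to be inserted into the product with $\C^{n-2}$ as a connected summand.

The insertion destroys part of the submanifold along which one must inflate again, and the second step is to continue that submanifold across the summand. This is done with the technique of Donaldson \cite{Donaldson}, in the relative form due to Mohsen \cite{Mohsen}. Donaldson submanifolds in the presence of a convex boundary were constructed in \cite{Presas}, following \cite{IMP}, and symplectic surfaces with prescribed concave boundary were studied in \cite{EtnyreGolla}. Here the submanifold is prescribed on the concave end and also outside the cone on a compact set. The Donaldson submanifold is kept out of the prescribed region by closing it off with a piece modeled on a page of Giroux's open book \cite{Giroux}.

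The following conventions are in force. Everything is of class $C^\infty$, and contact structures and contact embeddings are cooriented. A \emph{Liouville form} is a 1-form $\lambda$ with $d\lambda$ symplectic. The inverse $\pi$ of $d\lambda$ is normalized so that $dx\wedge dy$ corresponds to $\del_x\wedge\del_y$. The map $\pi^\#(\nu)=\pi(\nu,\cdot)$ is extended multiplicatively to 2-forms, and $\langle\pi,\nu\wedge\nu'\rangle=\pi(\nu,\nu')$. A vector field $Z$ with $\mathcal L_Z\Pi=-\Pi$ is called a \emph{Liouville field} of $\Pi$, and the Liouville field of $\lambda$ is $-\pi^\#\lambda$. For a manifold $Y$, write $SY=(0,\infty)\times Y$, with $t$ the first coordinate. If $\alpha$ is a contact form on $Y$, then $t\alpha$ is a Liouville form on $SY$ with Liouville field $t\del_t$. On $\C^m$, put $\lambda_\st=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$.

Section \ref{Adding} treats inflation and the closing of convex ends, and section \ref{Model} treats the toric model. The manifold $M$ is inserted in section \ref{Inserting} and the submanifold is continued in section \ref{Continuation}. The pieces are assembled in section \ref{FiveLeaves}, and Theorem \ref{Classification} is proved in section \ref{LowDimensions}.


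\section{Two ways of adding a leaf\label{Adding}}

The first operation is a version of symplectic inflation \cite{LalondeMcDuff} in which infinite area is added to the normal discs.

\begin{notation}\label{InflationNotation}
Let $\lambda$ be a Liouville form on a manifold $X$ of dimension $2n$ and let $\pi$ be the inverse of $d\lambda$. A complex function $s=x+iy=re^{i\phi}$ on an open set $O\subset X$ is a \emph{defining function} if $\{x,y\}>0$ along $D=s^{-1}(0)$. Equivalently, $(d\lambda)^{n-1}\wedge dx\wedge dy$ is a positive multiple of $(d\lambda)^n$ along $D$. In that case $D$ is a symplectic submanifold of codimension two. Given a function $\tau\colon O\to(0,\infty)$, put
\[
\kappa=2\tau\,dx\wedge dy-d\tau\wedge(x\,dy-y\,dx),
\]
and note that $\langle\pi,\kappa\rangle=2\tau\{x,y\}>0$ along $D$. Suppose that $\delta>0$ is such that
\begin{equation}\label{Small}
\{r\le\delta\}\text{ is closed in }X,\text{ and }\{x,y\}>0\text{ and }\langle\pi,\kappa\rangle>0\text{ on this set.}
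\end{equation}
Choose a non-increasing function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,\delta)$. The \emph{inflation} of $\lambda$ along $s$ with weight $\tau$ is the form
\[
\lambda'=\lambda-\tau\chi(r)r^{-2}d\phi
\]
on $X\setminus D$.
\end{notation}

\begin{prop}\label{Inflation}
The form $\lambda'$ is Liouville. Its Liouville field and the inverse $\Pi$ of $d\lambda'$ extend smoothly to $X$. The symplectic leaves of $(X,\Pi)$ are the components of $D$ and of $X\setminus D$.
\end{prop}

\begin{proof}
For covectors $\nu,\nu'$ with $1+\pi(\nu,\nu')\neq0$, the form $d\lambda+\nu\wedge\nu'$ is non-degenerate, and its inverse $\Pi$ satisfies
\begin{equation}\label{RankTwo}
\Pi=\pi-\frac{\pi^\#\nu\wedge\pi^\#\nu'}{1+\pi(\nu,\nu')},\qquad
\Pi^\#\nu'=\frac{\pi^\#\nu'}{1+\pi(\nu,\nu')}.
\end{equation}
Apply this to $\nu=dH$ and $\nu'=d\phi$, where $H=-\tau\chi r^{-2}$. One has $dH\wedge d\phi=r^{-4}\tilde\kappa$ with $\tilde\kappa=\chi\kappa-\tau r\chi'\,dx\wedge dy$. The form $\tilde\kappa$ is smooth on $X$. By (\ref{Small}), the function $\langle\pi,\tilde\kappa\rangle$ is non-negative, and it is positive along $D$. Hence $d\lambda'$ is symplectic, and
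\[
\Pi=\pi-\frac{\pi^\#\tilde\kappa}{r^4+\langle\pi,\tilde\kappa\rangle},\qquad
\Pi^\#\lambda'=\Pi^\#\lambda-\frac{\tau\chi\,\pi^\#(x\,dy-y\,dx)}{r^4+\langle\pi,\tilde\kappa\rangle}
\]
are smooth across $D$. The Jacobi identity and the Liouville equation hold there by continuity. Along $D$ one finds $\Pi=\pi-\pi^\#(dx\wedge dy)/\{x,y\}$, which is the inverse of $d\lambda|_D$. So the image of $\Pi^\#$ along $D$ is $TD$.
\end{proof}

The second operation is a variant of the treatment of contact boundaries in \cite{CavalcantiMarcut}. It is important that it applies to degenerate structures.

\begin{prop}\label{Cone}
Let $\Pi$ be a Poisson structure on $(0,\infty)\times S^{d-1}$ for which $\del_\sigma$ is a Liouville field, $\sigma$ being the first coordinate. Identify this manifold with $\R^d\setminus\{0\}$ by $(\sigma,q)\mapsto v=\sigma^{-1/2}q$. Then $\Pi$ and $\del_\sigma$ extend smoothly by zero to $\R^d$.
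\end{prop}

\begin{proof}
In the new coordinates $\del_\sigma=-\frac12|v|^2\sum v_j\del_{v_j}$. Moreover $\Pi=e^{-\sigma}\Pi_1$, where $\Pi_1$ is invariant under translation in $\sigma$. The coefficients of $\Pi_1$ are finite sums of smooth homogeneous functions of $v\ne0$, so each of their derivatives grows at most like a power of $1/|v|$. Since $e^{-\sigma}=e^{-1/|v|^2}$, all derivatives of $\Pi$ tend to zero at the origin.
\end{proof}


\section{An indefinite toric Poisson structure\label{Model}}

\begin{notation}
Write the coordinates on $\C^2$ as $w_j=\varrho_je^{i\theta_j}$, and put
\[
h_j=\varrho_j^2-\varrho_j^{-2},\qquad \phi_1=\theta_1+2\theta_2,\qquad \phi_2=2\theta_1+\theta_2.
\]
Let $\Pi_0$ and $Z_0$ be the Poisson structure and the Liouville field of the form $h_1\,d\phi_1+h_2\,d\phi_2$ on $\{w_1w_2\neq0\}$. Let $\Delta$ be the closed unit bidisc.
\end{notation}

\begin{prop}\label{ModelLeaves}
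Both $\Pi_0$ and $Z_0$ extend smoothly to $\C^2$. The symplectic leaves of $\Pi_0$ are the four orbits of the complex torus.
\end{prop}

\begin{proof}
Inverting $dh_1\wedge d\phi_1+dh_2\wedge d\phi_2$ gives
\begin{equation}\label{PiZero}
\Pi_0=\sum_{j,\ell=1}^2B_{j\ell}\,\frac{\varrho_j^2}{2(1+\varrho_j^4)}\,\varrho_j\del_{\varrho_j}\wedge\del_{\theta_\ell},
\qquad B=\frac13\begin{pmatrix}-1&2\\2&-1\end{pmatrix},
\end{equation}
and
\begin{equation}\label{ZZero}
Z_0=\sum_{j=1}^2h_j\del_{h_j}=\sum_{j=1}^2\frac{\varrho_j^4-1}{2(\varrho_j^4+1)}\,\varrho_j\del_{\varrho_j}.
\end{equation}
These are smooth on $\C^2$. The diagonal entries of $B$ are non-zero, so along each punctured axis $\Pi_0$ is tangent to the axis and non-zero. It vanishes at the origin.
\end{proof}

Without the factors $\varrho_j^2/(1+\varrho_j^4)$, formula (\ref{PiZero}) is the local expression of a toric Poisson structure from \cite{Caine}, except that $B$ is indefinite, as is allowed in \cite{CaineGivens}. The effect of this choice of $B$ is described next.

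\begin{notation}\label{Sphere}
On the unit sphere $S^3\subset\C^2$ write $z_j=r_je^{i\theta_j}$ and $K_j=\{z_j=0\}$. Choose a curve $(f_1,f_2)$ in $\R^2\setminus\{0\}$, parameterized by $r_1\in[0,1]$, which equals $(r_1^2,-1)$ near $r_1=0$ and $(-1,r_2^2)$ near $r_1=1$. Require that it make three quarters of a turn about the origin, with positive angular velocity on $(0,1)$. Then
\[
\alpha_3=f_1\,d\theta_1+f_2\,d\theta_2
\]
is a contact form on $S^3$. Put $u_1=z_1e^{2i\theta_2}$ on $S^3\setminus K_2$ and $u_2=z_2e^{2i\theta_1}$ on $S^3\setminus K_1$, so that $u_j=r_je^{i\phi_j}$.
\end{notation}

Let $r_*$ be the parameter at which the curve has made half a turn. Then $f_1(r_*)=0$, and $\{\theta_2=0,\ r_1\le r_*\}$ is an overtwisted disc. Thus $S^3\setminus K_2$ is overtwisted.

Along $SK_j$ one has $\{\Re u_j,\Im u_j\}=1/2t$, so $u_1$ and $u_2$ are defining functions on $(SS^3,t\alpha_3)$. With the weight $\tau=t$, condition (\ref{Small}) is invariant under dilation of $t$. It therefore holds for all small $\delta$.

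\begin{theorem}\label{Filling}
For all sufficiently small $\delta$, the result of inflating $(SS^3,t\alpha_3)$ along $u_1$ and $u_2$ with weight $t$ is Poisson diffeomorphic to $(\C^2\setminus\Delta,\Pi_0)$. The diffeomorphism carries $t\del_t$ to $Z_0$. For each $a>0$, the union of $\Delta$ and the image of $\{t<a\}$ is open in $\C^2$.
\end{theorem}

\begin{proof}
Take $\delta$ so small that the explicit formulas of Notation \ref{Sphere} hold on the disjoint sets $\{r_j\le\delta\}$. The inflated form is $t(p_1\,d\theta_1+p_2\,d\theta_2)$, where
\[
p=(f_1,f_2)-\chi(r_1)r_1^{-2}\,(1,2)-\chi(r_2)r_2^{-2}\,(2,1),\qquad 0<r_1<1.
\]
This form is Liouville, so the curve $p$ avoids the origin and its angular velocity never vanishes. For $r_1\le\delta$ the curve stays in the half plane $p_2<0$, and its direction tends to that of $-(1,2)$ as $r_1\to0$. For $r_2\le\delta$ it stays in the half plane $p_1<0$, and its direction tends to that of $-(2,1)$ as $r_2\to0$. Hence $(t,r_1)\mapsto tp$ is a diffeomorphism onto the complement of the closed cone spanned by $-(1,2)$ and $-(2,1)$.

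Define $h_1$ and $h_2$ by $tp=h_1(1,2)+h_2(2,1)$ and keep the angles $\theta_j$. This gives a diffeomorphism $\Psi$ from $S(S^3\setminus(K_1\cup K_2))$ onto
\[
\{\max(h_1,h_2)>0\}=\{w_1w_2\ne0\}\setminus\Delta
\]
which identifies the two Liouville forms. Near $SK_1$,
\[
h_1=-t\Big(\frac1{r_1^2}+\frac{2+r_1^2}3\Big),\qquad h_2=\frac{t(1+2r_1^2)}3.
\]
The first equation can be written as
\[
\frac{|w_1|^2}{1-|w_1|^4}=\frac{3|z_1|^2}{t(3+2|z_1|^2+|z_1|^4)},
\]
so $w_1$ is the product of $z_1$ with a smooth positive function of $t$ and $|z_1|^2$. It follows that $\Psi$ extends as a local diffeomorphism along $SK_1$, which it maps bijectively onto $\{w_1=0,\ |w_2|>1\}$. The same holds along $SK_2$ by symmetry. The extension is a diffeomorphism onto $\C^2\setminus\Delta$, and it identifies the Poisson structures and Liouville fields by continuity. The last assertion holds because $\max(h_1,h_2)/t$ is a positive continuous function on $S^3$.
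\end{proof}


\section{Inserting the manifold\label{Inserting}}

The following theorem collects the results from contact topology which are needed.

\begin{theorem}\label{Flexible}
\hfill
\begin{enumerate}
\item[i)] \textup{(\cite{Eliashberg}, \cite{BEM})} Every almost contact structure on a closed manifold of dimension at least three is homotopic to an overtwisted contact structure.
\item[ii)] \textup{(\cite[Corollary 1.4]{BEM})} An open ball with any contact structure has a contact embedding into any connected overtwisted contact manifold of the same dimension.
\item[iii)] \textup{(\cite{CMP})} If $(Y,\alpha)$ is overtwisted, then so is $(Y\times\C,\alpha+\lambda_\st)$.
\item[iv)] \textup{(\cite[Theorem 1.1]{EM})} Let $W$ be a compact connected almost complex cobordism of dimension at least four between non-empty manifolds $\del_\pm W$. Let $\xi_\pm$ be overtwisted contact structures in the induced almost contact classes. Then $W$ has a Liouville form which restricts to contact forms for $\xi_\pm$, and whose Liouville field points inward along $\del_-W$ and outward along $\del_+W$.
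\end{enumerate}
\end{theorem}

\begin{notation}\label{Admissible}
Let $M$ be as in Theorem \ref{Main} and let $m=n-2$. Put
\[
Y=(S^3\setminus K_2)\times\C^m,\qquad \alpha=\alpha_3+\lambda_\st,\qquad \xi=\ker\alpha,\qquad K=K_1\times\C^m,\qquad u=u_1,
\]
and denote the coordinate on $\C^m$ by $\zeta$. Let $X$ be a connected sum $SY\,\#\,M$. A Liouville form $\lambda$ on $X$ is \emph{admissible} if there are a compact set $U\subset Y$ and numbers $0<a<b$ such that
\begin{enumerate}
\item[i)] the connected sum is formed inside $[a,b]\times U$,
\item[ii)] $\lambda=t\alpha$ outside $[a,\infty)\times U$, and
\item[iii)] $\lambda/t$ is pulled back from $Y$ for $t\ge b$.
\end{enumerate}
Likewise, a function $s\colon X\to\C$ is \emph{admissible} if, for some such $U$, $a$, and $b$, it equals $u$ outside $[a,\infty)\times U$ and is independent of $t$ for $t\ge b$. The summand $M$ is always counted as part of $[a,b]\times U$.
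\end{notation}

\begin{prop}\label{Insertion}
There is an admissible Liouville form on $X$.
\end{prop}

\begin{proof}
Let $W$ be the complement of two open coordinate balls in $M$, and identify its boundary spheres $S_\pm$ with $S^{2n-1}$ through the charts. By parts i) and iv) of Theorem \ref{Flexible}, $W$ is a Liouville cobordism from $S_-$ to $S_+$. Attach the two halves of the symplectizations to obtain $\widehat W$. Some trajectory of the Liouville field runs from $S_-$ to $S_+$, for otherwise the flow would embed $[1,\infty)\times S_-$, which has infinite volume, in $W$. The same is then true of all trajectories through a neighborhood of a small closed round ball $U'\subset S_-$. Let $U$ be the closed ball complementary to $U'$.

By part iii), $Y$ is overtwisted. By part ii), the complement of the center of $U'$ in $S_-$ has a contact embedding into $Y$. Identify $U$ with its image, and choose a contact form $\alpha_-$ on $S_-$ which equals $\alpha$ near $U$. The Liouville flow gives a contact embedding of a neighborhood of $U'$ into $S_+$. By the disc theorem, this embedding becomes the identity near $U'$ after the second chart is changed by an isotopy and possibly a reflection. Choose a contact form $\alpha_+$ on $S_+$ which equals $\alpha_-$ near $U'$.

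With these choices, $\widehat W$ is obtained from $SS^{2n-1}$ by replacing a set $[a,b]\times U$ with a compact manifold $W'$. The Liouville form is $t\alpha_-$ for $t\le a$, it is $t\alpha_+$ for $t\ge b$, and it is $t\alpha_-=t\alpha_+$ over a neighborhood of $U'$. When the two ends are capped with balls, this replacement turns $S^{2n}$ into $M$. As $[a,b]\times U$ is a ball with corners, the replacement is a connected sum with $M$. Making the same replacement in $SY$ gives an admissible form on $SY\,\#\,M$.
\end{proof}


\section{Continuation of the symplectic hypersurface\label{Continuation}}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{Extension}
There is an admissible Liouville form on $X$ which has an admissible defining function $s\colon X\to\C$.
\end{theorem}

The analytic input is recalled first. Consider a symplectic manifold $(Q,\omega)$ with a compatible almost complex structure, and a Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$. For a section $s$ of $L^k$ put
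\[
\|s\|_k=\sup\Big(\sum_{j=0}^2k^{-j/2}|\nabla^js|+\sum_{j=0}^1k^{-j/2}|\nabla^j\delbar s|\Big).
\]
A sequence of sections $s_k$ of $L^k$ is \emph{approximately holomorphic} if $\|s_k\|_k$ is bounded. Given a subset $A\subset Q$ and a subbundle $P\subset TQ|_A$, the sequence is \emph{transverse along} $(A,P)$ if, for some $\eta>0$ and all large $k$,
\begin{equation}\label{Transverse}
|s_k|+k^{-1/2}\big|\nabla s_k|_P\big|\ge\eta\quad\text{on }A.
\end{equation}
This property survives perturbations which are small in the norms $\|\cdot\|_k$.

\begin{theorem}[Donaldson, Auroux, Mohsen]\label{Mohsen}
Let $A\subset Q$ be a compact submanifold, possibly with boundary, and let $P\subset TA$ be a subbundle of corank at most one. For every approximately holomorphic sequence $s_k$ and every $e>0$ there is a sequence $s_k'$, transverse along $(A,P)$, with $\|s_k'-s_k\|_k\le e$.
\end{theorem}

This is a form of the main theorem of \cite{Mohsen}, which extends \cite{Donaldson} and \cite{Auroux}. That theorem bounds $|s'_k|+k^{-1/2}|\ell\circ\nabla s_k'|_{TA}|$ from below for every real unit covector $\ell$ on the fiber. To obtain (\ref{Transverse}), choose $\ell$ to annihilate the image of the orthogonal complement of $P$ in $TA$. The case with boundary follows from the closed case: multiply $s_k$ by the holomorphic Gaussian section on $\C$, enlarge $A\times\{0\}$ to a closed submanifold of $Q\times\C$ of the same dimension by doubling, and restrict the perturbed section to $Q\times\{0\}$.

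\begin{notation}\label{Coordinates}
Fix an admissible form $\lambda$ with its data $U$, $a$, and $b$. Two commuting circles act on $Y$ preserving $\alpha$. The first rotates $z_1$ and has fixed set $K$. The second rotates $z_2$ and $\zeta$ simultaneously and acts freely. Its generator $R$ satisfies $\alpha(R)=f_2+\frac12|\zeta|^2$, which is positive outside a compact subset of $Y$. The function
\[
\psi=|z_2|^{-2}+|\zeta|^2-c_0
\]
is proper and invariant, and the only critical points of $\psi$ and of $\psi|_K$ are the minima. Choose $c_0$ so large that $\{\psi<-2\}$ contains $U$, these minima, and the set $\{\alpha(R)\le0\}$.

Let $F$ be a positive invariant function which equals $\alpha(R)$ on $\{\psi\ge-2\}$ and is at least $3/a$ on $U$. For the rest of this section, put $\beta=\alpha/F$ and \emph{replace the coordinate $t$ by $Ft$}. The standard form now reads $t\beta$, and the meaning of admissibility is unchanged. One has $\lambda=t\beta$ for $t<3$ and over $Y\setminus U$. Choose $b$ anew for this coordinate, and extend $t$ over the summand with values in $[3,b]$.

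Choose an invariant complex structure on $\xi$ compatible with $d\beta$. Extend it to an almost complex structure $J_0$ on $SY$ by sending $t\del_t$ to the Reeb field of $\beta$. Over $\{\psi>-2\}$ this Reeb field is $R$.
\end{notation}

Three properties of $J_0$ will be used.
\begin{enumerate}
\item[(a)] The form $\Theta=dt+it\beta$ is complex linear, with kernel $\xi$.
\item[(b)] The form $du$ is complex linear along $SK$. Indeed, $J_0$ commutes with the first circle, so it preserves $T(SK)$ and acts on the normal $z_1$-plane as $\pm i$, and compatibility fixes the sign. Consequently $|\delbar u|\le C|u|$ on compact sets.
\item[(c)] Over $\{\psi>-2\}$ the forms $\Theta$ and $\del\psi$ are linearly independent, and along $SK$ so are $\Theta$, $\del\psi$, and $du$. Indeed, $d\psi(R)=0$ and $R$ is tangent to $K$, so $d\psi$ is non-zero on $\xi$ and on $\xi\cap TK$.
\end{enumerate}

The function $s$ will first be constructed on a compact region which contains the summand. The floor of this region is near $\{t=1\}$ and its roof is the following graph.

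\begin{notation}\label{Roof}
For $0<\epsilon<\frac12$, choose a positive function $g$ on $Y$ such that
\[
g=1-\epsilon\psi\ \text{ if }|\psi|\le1,\qquad g\ge1+\epsilon\ \text{ if }\psi\le-1,\qquad g\le1-\epsilon\ \text{ if }\psi\ge1,
\]
and $g>b$ on $U$. Identify the graph $\Gamma=\{t=g\}$ with $Y$ and put $\alpha_0=\lambda|_\Gamma$. This is a contact form, and $\lambda=(t/g)\alpha_0$ on a neighborhood of $\{t\ge g\}$. Fix a function $\mu$ which is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$, and put
\[
\alpha_1=\alpha_0-\epsilon\mu(\psi)\,d\psi\circ J_0,\qquad \xi_1=\ker\alpha_1\subset T\Gamma.
\]
Here $d\psi\circ J_0$ is pulled back from $Y$, because $d\psi(R)=0$. Finally, let
\[
\Sigma=\{|t-1|\le\epsilon/4\},\qquad \Omega=\{1-\epsilon/4\le t\le g\}.
\]
The set $\Omega$ is compact and contains the summand.
\end{notation}

Over $\{|\psi|\le\frac12\}$, the graph $\Gamma$ is a level set of $t+\epsilon\psi$, and $\alpha_1$ is the restriction of $-d(t+\epsilon\psi)\circ J_0$. Therefore
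\begin{equation}\label{Levi}
\xi_1=\ker(\Theta+2\epsilon\,\del\psi)\quad\text{over }\{|\psi|\le\textstyle{\frac12}\}.
\end{equation}

\begin{prop}\label{ChoiceOfJ}
If $\epsilon$ is small enough, there is an almost complex structure $J$ on $X$, compatible with $d\lambda$ and equal to $J_0$ near $\Sigma$, which preserves $\xi_1$ and is tamed on $\xi_1$ by both $d\alpha_0$ and $d\alpha_1$.
\end{prop}

\begin{proof}
Over $\{|\psi|\ge1\}$ one has $\alpha_1=\alpha_0$. Over the compact set $\{|\psi|\le1\}$, the graph $\Gamma$ tends smoothly to $\{t=1\}$ as $\epsilon\to0$, and $\alpha_0$ and $\alpha_1$ tend smoothly to $\beta$. So $\xi_1$ is a symplectic subbundle for small $\epsilon$.

Take a Riemannian metric on $X$ which equals $d\lambda(\cdot,J_0\cdot)$ on $\{t\le2\}$. Polar decomposition of $d\lambda$ on $\xi_1$ and on its symplectic complement defines a compatible $J$ along $\Gamma$. It equals $J_0$ over $\{|\psi|\le\frac12\}$ by (\ref{Levi}). Over $\{|\psi|\le1\}$ it tends to $J_0$ as $\epsilon\to0$, and so it is tamed on $\xi_1$ by $d\alpha_1$ for small $\epsilon$. Since $\Gamma$ meets $\{|t-1|<\epsilon/2\}$ only over $\{|\psi|<\frac12\}$, this $J$ extends to $X$ as required.
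\end{proof}

Fix such $\epsilon$ and $J$. Functions on $X$ will be regarded as sections of $L^k$, where $L$ is trivial and $\nabla=d-ik\lambda$ on $L^k$. The letters $C$ and $c$ denote positive constants independent of $k$.

\begin{notation}
Let $(A,P)$ stand for either $(\Omega,TX)$ or $(\Omega\cap\Gamma,\xi_1)$. In each case put
\[
A'=A\cap\{t=1\},\quad P'=P\cap\ker\Theta,\qquad A''=A'\cap SK,\quad P''=P'\cap\ker du.
\]
\end{notation}

By (a), (b), (c), and (\ref{Levi}),
\begin{equation}\label{Onto}
\Theta\colon P\to\C\text{ is onto on }A\cap\Sigma,\qquad (\Theta,du)\colon P\to\C^2\text{ is onto on }A\cap\Sigma\cap SK.
\end{equation}
In particular, $P'$ and $P''$ are smooth bundles on neighborhoods of $A'$ and $A''$ in $A$. Moreover, by (c), a point of $A\cap\Sigma$ lies within $C|t-1|$ of $A'$. If $|t-1|+|u|$ is small, it lies within $C(|t-1|+|u|)$ of $A''$.

\begin{prop}\label{Sections}
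There is an approximately holomorphic sequence $s_k$ on $X$ which is transverse along $(A,P)$, $(A',P')$, and $(A'',P'')$ for both choices of $(A,P)$.
\end{prop}

\begin{proof}
Four of the six pairs have corank at most one. They can be handled by successive small perturbations using Theorem \ref{Mohsen}, with $\Omega$ enlarged to a smooth compact domain. It is therefore enough to find a sequence which is transverse along the remaining two, namely $(A',P')$ and $(A'',P'')$ for $A=\Omega\cap\Gamma$. Here $A'=\{t=1,\ \psi=0\}$, and both pairs have corank two.

The circle generated by $R$ acts freely on $Y_0=\{|\psi|<2\}$. The quotient $Q$ inherits a symplectic form from $d\beta$ and a compatible almost complex structure from $J_0$. The sets $A'$ and $A''$ are invariant. Their quotients are closed submanifolds of $Q$, and $P'$ and $P''$ project isomorphically onto subbundles of corank \emph{one} of their tangent bundles. So Theorem \ref{Mohsen}, applied twice, gives an approximately holomorphic sequence $\sigma_k$ on $Q$ which is transverse along both quotient pairs. The line bundle is the one associated with $Y_0\to Q$. Thus $\sigma_k$ is a function on $Y_0$ with $R\sigma_k=ik\sigma_k$, and its covariant derivative is $\nabla^Q\sigma_k=d\sigma_k-ik\beta\sigma_k$.

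Put $G_k(t)=(te^{1-t})^k$. On the part of $\Sigma$ over $Y_0$,
\begin{equation}\label{Lift}
\nabla(G_k\sigma_k)=G_k\Big(k\,\frac{1-t}{t}\,\sigma_k\Theta+\nabla^Q\sigma_k\Big),\qquad
\delbar(G_k\sigma_k)=G_k\,\delbar^Q\sigma_k.
\end{equation}
The first formula also applies to the components of $\nabla^Q\sigma_k$ and $\delbar^Q\sigma_k$ in local frames of $Q$. Since $G_k\le e^{-ck(t-1)^2}$, one has $(k|t-1|)^jG_k\le Ck^{j/2}$ for $j\le2$. Hence the product of $G_k\sigma_k$ with a fixed cutoff function, supported in $\Sigma\cap\{|\psi|<1\}$ and equal to $1$ near $A'$, is approximately holomorphic on $X$. By (\ref{Lift}) at $t=1$, it is transverse along the two pairs.
\end{proof}

The sequence $s_k$ is now joined to $u$. Put $E=e^{k(1-t)}$. On $\Sigma$ one has $\nabla E=-kE\Theta$, so $E$ is a holomorphic section there. Choose functions $\chi_1(t)$ and $\chi_2(t)$ with values in $[0,1]$ such that
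\begin{gather*}
\chi_1=0\text{ for }t\le1-\epsilon/5,\qquad \chi_1=1\text{ for }t\ge1-\epsilon/8,\\
\chi_2=1\text{ for }t\le1+\epsilon/8,\qquad \chi_2=0\text{ for }t\ge1+\epsilon/5,
\end{gather*}
and define
\[
s=\chi_1s_k+\chi_2Eu.
\]

\begin{prop}\label{Estimate}
For large $k$ and both choices of $(A,P)$, the inequalities $|\delbar s|\le C$ and $\big|ds|_P\big|\ge c\sqrt k$ hold at every zero of $s$ in $A$.
\end{prop}

\begin{proof}
At a zero of $s$ one has $\nabla s=ds$ and
\begin{equation}\label{AtZero}
\chi_2E|u|=\chi_1|s_k|\le C.
\end{equation}
Now $\delbar s=\delbar(\chi_1s_k)+\chi_2E\,\delbar u+Eu\,\delbar\chi_2$. The first term is bounded, the second is bounded by (b) and (\ref{AtZero}), and the third is exponentially small. This proves the first inequality. The second is proved in four cases, according to the size of $E$ at the zero.

\emph{Case 1: $E\le1/k$.} Here $\chi_1=1$ nearby, $|\chi_2Eu|\le C/k$, and $|\nabla(\chi_2Eu)|\le C$. So $|s_k|\le C/k$, and the claim follows from transversality along $(A,P)$.

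In the remaining cases the zero lies in $\Sigma$ and $\chi_2=1$ nearby. Since $Eu=-\chi_1s_k$ at the zero,
\begin{equation}\label{Derivative}
ds=\nabla(\chi_1s_k)+E\,du+k\chi_1s_k\,\Theta,
\end{equation}
and the first term has norm at most $C\sqrt k$.

\emph{Case 2: $E\ge k$.} Then $|u|\le C/k$, so $\big|du|_{P'}\big|\ge c$ by (\ref{Onto}). On $P'$ the third term of (\ref{Derivative}) vanishes and the second has norm at least $ck$.

In the last two cases $|t-1|\le k^{-1}\log k$, so $\chi_1=1$ nearby. The left side of (\ref{Transverse}), formed with $P'$ or $P''$, has Lipschitz constant at most $C\sqrt k$ near $A'$ or $A''$, respectively. Thus transversality along these pairs persists at points of $A$ whose distance from $A'$ or $A''$ is $o(k^{-1/2})$.

\emph{Case 3: $1/k<E\le k^{3/8}$.} The second term of (\ref{Derivative}) has norm at most $Ck^{3/8}$. If $|s_k|\ge k^{-1/4}$, then the third term has norm at least $ck^{3/4}$ on $P$ by (\ref{Onto}), and it dominates. If $|s_k|<k^{-1/4}$, restrict to $P'$, where the third term vanishes. The point is within $Ck^{-1}\log k$ of $A'$, so the first term has norm at least $c\sqrt k$ on $P'$, and it dominates.

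\emph{Case 4: $k^{3/8}<E<k$.} Then $|u|\le Ck^{-3/8}$. If $|s_k|\ge k^{-1/4}$, restrict to $P\cap\ker du$. There the second term vanishes, and the third has norm at least $ck^{3/4}$ by (\ref{Onto}). If $|s_k|<k^{-1/4}$, then $|u|<k^{-5/8}$ by (\ref{AtZero}), so the point is within $Ck^{-5/8}$ of $A''$. On $P''$ only the first term survives, and it has norm at least $c\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Extension}]
Suppose that a 2-form $\varpi$ tames the complex structure of a vector space of complex dimension $d$, and that $\ell$ is a non-zero complex linear form. Then $\varpi$ also tames $\ker\ell$, so $\varpi^{d-1}\wedge\Re\ell\wedge\Im\ell$ is a positive multiple of $\varpi^d$. Uniformly in compact families, this remains true for a real linear $\ell\neq0$ whose antilinear part is small relative to $|\ell|$. By Proposition \ref{Estimate} it applies, for a large $k$ which is now fixed, to $ds|_P$ at every zero of $s$ in $A$.

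Multiply $s$ by a positive function which equals $1/E$ for $t\le1-\epsilon/5$. Then $s=u$ there, and $s$ is a defining function along all of $\{t\le g\}$. Write $v=s|_\Gamma$ and orient $Y$ by $\alpha_0\wedge(d\alpha_0)^{n-1}$. By Proposition \ref{ChoiceOfJ}, every convex combination $\varpi$ of $d\alpha_0$ and $d\alpha_1$ tames $J$ on $\xi_1$. Hence
\begin{equation}\label{Weak}
\alpha_1\wedge\varpi^{n-1}>0\ \text{ on }Y,\qquad
\alpha_1\wedge\varpi^{n-2}\wedge d\,\Re v\wedge d\,\Im v>0\ \text{ on }v^{-1}(0).
\end{equation}
The sign of the first form is determined by the connectedness of $Y$, since $\alpha_1=\alpha_0$ where $\psi\ge1$.

It remains to make $\lambda$ and $s$ cylindrical above $\Gamma$. Use the coordinate $T=t/g$, so that $\lambda=T\alpha_0$ for $T\ge1-\epsilon'$ when $\epsilon'>0$ is small. Choose $\gamma(T)$ with $0\le\gamma'\le1$, equal to $T$ for $T\le1-\epsilon'$ and to $1$ for $T\ge1+\epsilon'$. Let $\tilde\gamma$ equal $\gamma$ for $T\le2$, and let it then decrease slowly until it becomes identically zero. For $T\ge1-\epsilon'$ and $q\in Y$, replace $\lambda$ and $s$ by
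\[
\tilde\lambda=\tilde\gamma\,\alpha_0+(T-\tilde\gamma)\,\alpha_1,\qquad \tilde s(T,q)=s(\gamma(T),q).
\]
Over $\{\psi\ge1\}$ the new pair is $(t\beta,u)$, and for large $T$ it is $(T\alpha_1,v)$. So both $\tilde\lambda$ and $\tilde s$ are admissible. It must be checked, over the compact set $\{\psi\le1\}$, that
\begin{equation}\label{TwoForms}
(d\tilde\lambda)^n>0,\qquad (d\tilde\lambda)^{n-1}\wedge d\,\Re\tilde s\wedge d\,\Im\tilde s>0\ \text{ on }\tilde s^{-1}(0).
\end{equation}

For $|T-1|\le\epsilon'$ one has $\tilde s=v+O(\epsilon')$ and
\begin{align*}
d\tilde\lambda&=dT\wedge\big(\gamma'\alpha_0+(1-\gamma')\alpha_1\big)+d\alpha_0+O(\epsilon'),\\
d\tilde s&=\gamma'\,(\del_Ts)|_\Gamma\,dT+dv+O(\epsilon').
\end{align*}
A form of top degree contains exactly one factor $dT$. So, apart from the error terms, both forms in (\ref{TwoForms}) are affine functions of $\gamma'\in[0,1]$. At $\gamma'=1$ they are positive because $s$ is a defining function for $\lambda$ along $\Gamma$. At $\gamma'=0$ they are positive by (\ref{Weak}). Hence (\ref{TwoForms}) holds in this range if $\epsilon'$ is small.

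For $T\ge1+\epsilon'$ one has $\tilde s=v$ and
\[
d\tilde\lambda=dT\wedge\big(\alpha_1+\tilde\gamma'(\alpha_0-\alpha_1)\big)+T\varpi,
\]
where $\varpi$ is a convex combination of $d\alpha_0$ and $d\alpha_1$. The factor $T$ only rescales the two forms. By (\ref{Weak}) and compactness, (\ref{TwoForms}) holds if $|\tilde\gamma'|$ is small enough in this range. This completes the proof.
\end{proof}


\section{The five leaves\label{FiveLeaves}}

\begin{proof}[Proof of Theorem \ref{Main}]
Return to the original coordinate $t$. Let $\lambda$ and $s$ be given by Theorem \ref{Extension}, with common data $U$, $a$, and $b$. The form $\lambda$ extends by $t\alpha$ to
\[
X^+=S(S^3\times\C^m)\,\#\,M\supset X.
\]
The substitution $\zeta'=\sqrt t\,\zeta$ identifies $(S(S^3\times\C^m),t\alpha)$ with the product of $(SS^3,t\alpha_3)$ and $(\C^m,\lambda_\st)$. The functions $t$, $u_1$, and $u_2$ are pulled back from the first factor.

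Outside $[a,\infty)\times U$ the zero set of $s$ coincides with $SK$. This part of it is connected, since each of its points can be joined within it to $(0,a)\times K$. Let $D$ be the component of $s^{-1}(0)$ which contains it. Let $\tau$ be a positive function on $X^+$ which equals $t$ outside $[a,b]\times U$, and restrict $s$ to the component $O$ of $\{|s|<2\delta\}$ containing $D$. For small $\delta$, the set $O$ contains no other zeros of $s$ and condition (\ref{Small}) holds. Indeed, the set $[a,b]\times U$, with the summand, is compact, the data are homogeneous in $t$ for $t\ge b$, and elsewhere they are pulled back from $SS^3$. Take $\delta$ so small that, in addition, $U$ misses $\{r_2\le\delta\}$ and Theorem \ref{Filling} applies.

Inflate $\lambda$ along $s|_O$ and along $u_2$ with weight $\tau$. The two modifications have disjoint supports. By Proposition \ref{Inflation}, the result is an exact Poisson structure on $X^+$ whose leaves are $D$, $S(K_2\times\C^m)$, and the complement of these. Outside $[a,b]\times U$ its Liouville field is $t\del_t$.

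Use Theorem \ref{Filling} to identify $S(S^3\times\C^m)$ with $(\C^2\setminus\Delta)\times\C^m\subset\C^n$. On $\{t<a\}$, the structure just defined is the product of $\Pi_0$ with the constant symplectic structure of $\C^m$. It therefore extends by this product across $\Delta\times\C^m$, and so does its Liouville field. One obtains an exact Poisson structure $\Pi$ on $\C^n\,\#\,M$, whose Liouville field outside a compact set is
\[
Z=Z_0+\textstyle{\frac12}\sum_{j=1}^m\big(x_j\del_{x_j}+y_j\del_{y_j}\big),\qquad \zeta'_j=x_j+iy_j.
\]

By (\ref{ZZero}), $Z$ is complete and points out of every sufficiently large round sphere in $\C^n$. Its flow identifies the exterior of such a sphere with $(0,\infty)\times S^{2n-1}$, in such a way that $Z=\del_\sigma$. By Proposition \ref{Cone}, both $\Pi$ and $Z$ extend smoothly over a point $\infty$ added at this end. Adding this point amounts to attaching a ball to the large sphere by the identity map. So the resulting closed manifold is $S^{2n}\,\#\,M$, which is diffeomorphic to $M$.

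By Propositions \ref{Inflation} and \ref{ModelLeaves}, the degeneracy locus of $\Pi$ is the disjoint union of the four connected submanifolds
\begin{gather*}
D\cup\big(\{w_1=0,\ 0<|w_2|\le1\}\times\C^m\big),\qquad \{w_2=0,\ w_1\neq0\}\times\C^m,\\
\{0\}\times\C^m,\qquad\{\infty\},
\end{gather*}
and along each of them the image of $\Pi^\#$ is the tangent space. Their dimensions are $2n-2$, $2n-2$, $2n-4$, and $0$. All have codimension at least two, so their complement is connected. It is the fifth leaf.
\end{proof}


\section{Manifolds of dimension at most eight\label{LowDimensions}}

Recall that a manifold is spin$^c$ if it is orientable and its integral Stiefel--Whitney class $W_3$ vanishes. Almost complex manifolds have this property.

\begin{theorem}\label{Necessary}
If a closed connected manifold $M$ has a Poisson structure $\Pi$ with finitely many symplectic leaves, then $M$ is even dimensional and spin$^c$.
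\end{theorem}

\begin{proof}
Leaves of positive codimension have measure zero. So some leaf is open, and $\dim M=2n$ is even. Let $M_j$ be the open set where the corank of $\Pi$ is at most $2j$. Its complement is a finite union of immersed submanifolds of codimension at least $2j+2$. By general position, any map into $M$ from a finite complex of dimension at most $2j+1$ can be moved into $M_j$ by a small homotopy.

For $j=0$ this shows that the dense symplectic manifold $M_0$ is connected and that every loop can be moved into it. Hence the symplectic orientation of $M_0$ extends to $M$, and $\Pi^n\ge0$.

Choose a Riemannian metric. At each point there is an oriented orthonormal frame in which $\Pi=\sum a_j\,e_{2j-1}\wedge e_{2j}$ with all $a_j\ge0$. With $*$ denoting the Hodge operator,
\[
\Pi+\frac{*\,\Pi^{n-1}}{(n-1)!}=\sum_{j=1}^n\Big(a_j+\prod_{\ell\ne j}a_\ell\Big)e_{2j-1}\wedge e_{2j}.
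\]
On $M_1$ at most one $a_j$ vanishes, so this bi-vector field is non-degenerate there. Thus $M_1$ is almost complex and $W_3$ vanishes on it. The 3-skeleton of $M$ can be moved into $M_1$, and restriction to the 3-skeleton is injective on $H^3(M;\Z)$. Therefore $W_3(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classification}]
Necessity is Theorem \ref{Necessary}. For the converse, let $M$ be spin$^c$ of dimension $2n$ with $1\le n\le4$. If $n=1$, then $M$ minus a point has a Liouville form with a convex cylindrical end, and Proposition \ref{Cone} gives a Poisson structure on $M$ with two leaves.

Let $n\ge2$. The complement of a point has the homotopy type of a complex of dimension $2n-1$. So the obstructions to an almost complex structure on it have coefficients in the homotopy groups of $SO(2n)/U(n)$ of degree at most $2n-2$. These groups are stable. Up to degree six they vanish, except for a copy of $\Z$ in degrees two and six. The first obstruction is $W_3$, which is zero by assumption. The second occurs only for $n=4$, and it equals $W_7$ \cite{Massey1}. By \cite{Massey2}, the class $W_{2n-1}$ vanishes on every closed orientable manifold of dimension $2n$. Hence Theorem \ref{Main} applies. The same vanishing theorem, with $n=2$, shows that every closed orientable four-manifold is spin$^c$.
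\end{proof}

Above dimension eight, a gap remains between Theorems \ref{Main} and \ref{Necessary}. The hypothesis of the former is no longer necessary there. Indeed, $\HP^2\times S^2$ has a product structure with ten leaves, although $\HP^2$ is not stably almost complex. It is also not determined here whether the number five can be lowered. Finally, the structures of Theorem \ref{Main} vanish to infinite order at the point $\infty$, whereas the Bruhat and toric structures are real algebraic. It would be interesting to know whether real analyticity imposes further restrictions on the manifold.


\end{document}
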